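\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly optimal quantum routing in spin chains with one static field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniform $XX$ ring of $N$ spins can deliver a qubit to any of $n$ passive receivers, with a single static magnetic field at the sender as the only control. Both $n$ and the positions of the receivers are arbitrary. Two schemes are analyzed. In the first, each user is one weakly coupled spin, and an error $\eps$ is reached in a time $O[(n+N)(\eps^{-1}+\log 2n)]$. In the second, each user is a block of polylogarithmically many spins with fixed real couplings, and the time drops to $O[(n+N)\log^5((n+N)/\eps)]$. The state still starts on one spin and arrives on one spin. This time is optimal up to the logarithms, even among protocols in which the sender has arbitrary time-dependent control.
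\end{abstract}
\maketitle

\section{Introduction}

A quantum processor has to move qubits between its registers, preferably along wires that need no control of their own. Chains of permanently coupled spins can serve as such wires~\cite{bose}.

Quantum state transfer (QST) along a uniform chain is degraded by dispersion. This can be cured by engineering all of the couplings~\cite{christandl}, or by encoding the state over many sites~\cite{osborne}. Encoding in engineered extensions, as long as the uniform part itself, gives an exponentially small error~\cite{kayenc}. A less invasive remedy is to couple the users weakly to the chain. For one pair of users and an error $\eps$, this takes a time of order $N/\sqrt\eps$ at resonance~\cite{wojcik05}. Rigorous treatments have recently been given for weak bonds attached to general graphs~\cite{kaytamon} and for local field barriers, where the time is $O(N/\eps)$~\cite{lippner}.

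Routing is more demanding, since the same hardware must serve many receivers. A fixed real Hamiltonian cannot transfer perfectly to more than one of them~\cite{kay11}, and schemes for perfect routing use control pulses inside the network~\cite{pemberton}. W\'ojcik {\it et al.}~\cite{wojcik07} proposed instead to give each receiver its own frequency, and to let the sender select one by tuning its local field.

Paganelli {\it et al.}~\cite{paganelli} developed this idea for the $XX$ chain. When only the sender is tuned, their ring router assigns one level of the bus to each receiver. It hosts at most $N/2+1$ receivers, which must sit on even sites, and its fidelity depends on the receiver. The levels at the band edges have to be resolved, so the transfer time is much longer than $N^2$. Two variants relax these limits by adding a tunable field on the whole bus, and a further model replaces the weak bonds by two-spin blocks with a field barrier. All of them are treated perturbatively. Frequency addressing was later extended to simultaneous users~\cite{yousefjani} and to two excitations~\cite{apollaro}. To our knowledge, no router with static control confined to the sender has been shown to work in a time close to linear in the number of receivers, or with a cost that is only polylogarithmic in $1/\eps$.

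Here we obtain both properties at once. For any number $n$ of receivers, placed anywhere on a uniform ring, we construct a router with error $\eps$ and transfer time
\begin{equation}\label{main}
T\le C\,(n+N)\,\log(2n)\,\log^4\frac{n+N}{\eps},
\end{equation}
where $C$ is an absolute constant. The receiver is selected by one static field, applied uniformly to a sender block of logarithmic size. We also show that the factor $n+N$ cannot be avoided.

The mechanism rests on the principle that a node absorbs the time reverse of the pulse it would emit~\cite{cirac}. For a single pair of users, this condition has been met passively by engineering the dispersion of a waveguide~\cite{kuang} or the coupling pattern of giant atoms~\cite{diekmann}. We leave the bus untouched and build the time reversal into each receiver, as a small all-pass filter. Each filter is tailored only inside its own frequency window, so that all of them can be designed independently.

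The rest of the paper is arranged as follows. Section~\ref{sec:spins} introduces the model, assigns the frequencies, and treats users made of one spin. Section~\ref{sec:blocks} proves Eq.~(\ref{main}). Section~\ref{sec:lower} gives the lower bound, and Sec.~\ref{sec:concl} concludes.

\section{Quantum router via detuned spins}\label{sec:spins}

Consider the $XX$ Hamiltonian
\begin{equation*}
\sum_{p<q}\frac{h_{pq}}{2}(\sigma^x_p\sigma^x_q+\sigma^y_p\sigma^y_q)+\sum_p\frac{h_{pp}}{2}(1-\sigma^z_p),
\end{equation*}
with real coefficients. The state $\ket{0\cdots0}$ is stationary, and a single excitation evolves under the real symmetric matrix $H=(h_{pq})$. We take $H=H_C+H_I+H_{CI}$, with
\begin{align*}
H_C&=\sum_{l=0}^{N-1}\ket{l}\bra{l+1}+{\rm H.c.},\\
H_I&=A_S\oplus A_1\oplus\cdots\oplus A_n,\\
H_{CI}&=\ket{b_S}\bra{0}+\sum_{j=1}^n\ket{b_j}\bra{l_j}+{\rm H.c.}
\end{align*}
The bus is a ring of $N\ge3$ sites, and its hopping is the unit of energy. The matrices $A_S$ and $A_j$ describe the sender and receiver blocks. Each block is joined to the ring by one bond, so each vector $b$ is supported on one spin, which we call the port. The sites $l_j$ are arbitrary and may coincide. The only adjustable parameter is a uniform field $\Omega$ on the sender block, which enters $A_S$ as a multiple of the identity.

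The qubit is written on a spin $S$ of the sender block, with all other spins in $\ket0$, and is read from a spin $R_j$ of block $j$. Once a known phase is corrected, the average fidelity is $\frac12+\frac13\sqrt{F_j}+\frac16F_j$~\cite{bose}, where
\begin{equation}
F_j(t)=|\bra{R_j}e^{-iHt}\ket{S}|^2 .
\end{equation}
We require $F_j\ge1-\eps$, with $0<\eps\le1/2$. Throughout, $C$, $c$, and the constants in $O(\cdot)$ are positive and absolute, and may change from line to line. Numbered constants are fixed once chosen.

\subsection{Receiver frequencies}\label{sec:freq}

For $\lambda=2\cos q$ and $0\le l\le N$, the resolvent $G=(\lambda-H_C)^{-1}$ has entries
\begin{equation}\label{ring}
G_{0l}(\lambda)=-\frac{\cos[q(l-N/2)]}{2\sin q\,\sin(qN/2)}.
\end{equation}
The others follow by translation. Let $\Delta=c_0/(n+N)$, with $c_0$ small. We claim that there are real frequencies $\omega_1,\dots,\omega_n$, at least $2\Delta$ apart, such that
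\begin{equation}\label{Gbounds}
|G_{ll'}|\le100,\qquad |G_{0l_j}|\ge1/100
\end{equation}
for all $l,l'$ on the complex disk $\mathcal D_j=\{|\lambda-\omega_j|\le\Delta\}$.

To see this, restrict $q$ to $[\pi/4,3\pi/4]$. For $\nu\ge1/2$ and any $\varphi$, the set where $|\sin(\nu q+\varphi)|<1/40$ consists of at most $\nu/2+2$ intervals shorter than $0.051/\nu$. Its measure is thus below $1/4$. We remove this set for $\sin(qN/2)$ and for $\cos[q(l_j-N/2)]$ (nothing is removed for the latter if $l_j=N/2$). What remains has measure larger than $1$, and so has its image in $\lambda$. The frequencies already assigned exclude a measure of at most $4n\Delta<1$, so $\omega_j$ can be chosen in this image. There $|G_{ll'}|\le40/\sqrt2$ and $|G_{0l_j}|\ge1/80$. Inside $\mathcal D_j$, each trigonometric factor in Eq.~(\ref{ring}) changes by $O(N\Delta)=O(c_0)$, which proves the claim.

A receiver acts on the ring through its self-energy
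\begin{equation}
\beta_i(\lambda)=b_i^T(\lambda-A_i)^{-1}b_i .
\end{equation}
Fix $j$, and let $\Gamma$ be the resolvent, restricted to the ring, of the ring together with all receivers $i\ne j$. Then $\Gamma=G+GBG+\cdots$, with $B=\sum_{i\ne j}\beta_i\ket{l_i}\bra{l_i}$. The entries of the $p$th correction are at most $100(100\sum_{i\ne j}|\beta_i|)^p$. Suppose that $|\beta_i|\le2w/|\lambda-\omega_i|$ on $\mathcal D_j$. The separation of the frequencies then gives $\sum_{i\ne j}|\beta_i|\le Cw\log(2n)/\Delta$. Hence there is a constant $c_1$ such that, for
\begin{equation}\label{wcond}
w\le c_1\Delta/\log(2n),
\end{equation}
$\Gamma$ is analytic on $\mathcal D_j$ and
\begin{equation}\label{Gamma}
|\Gamma_{ll'}|\le C,\qquad|\Gamma_{0l_j}|\ge c .
\end{equation}
By Cauchy's estimate, $|d\Gamma_{ll'}/d\lambda|\le C/\Delta$ for $|\lambda-\omega_j|\le\Delta/2$. The same series shows that a small change of the $\beta_i$ changes each entry of $\Gamma$ by at most $C\sum_{i\neq j}|\delta\beta_i|$.

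\subsection{Single-spin users}

We first take the hardware of the ring router of Ref.~\cite{paganelli}. Every block is one spin, all bonds to the ring equal $g$, and $A_S=\Omega$, $A_j=\omega_j$. We show that a suitable $g$, independent of $j$, and suitable values of $\Omega$ give
\begin{equation}\label{single}
F_j(T_j)\ge1-\eps,\quad T_j\le C(n+N)(\eps^{-1}+\log2n).
\end{equation}
The off-resonant mechanism is that of Ref.~\cite{wojcik07}. What is added here is a bound that is uniform in $n$, $N$, and the positions.

Assume that $w=g^2$ satisfies Eq.~(\ref{wcond}). Let $H'$ describe all spins except $S$ and $R_j$, and let $V=g\ket0\bra S+g\ket{l_j}\bra{R_j}$. Define
\begin{equation*}
Y=(\omega_j-H')^{-1}V,\qquad K={\rm diag}(\Omega,\omega_j)+V^TY .
\end{equation*}
The $2\times2$ matrix $V^TY$ consists of entries of $g^2\Gamma(\omega_j)$, and $Y^TY$ of entries of $-g^2d\Gamma/d\lambda$. Thus $\|Y\|^2\le Cg^2/\Delta$.

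The choice $\Omega=\omega_j+g^2(\Gamma_{l_jl_j}-\Gamma_{00})$ makes the diagonal entries of $K$ equal, and gives $\|K-\omega_j\|\le Cg^2$. The vector $\xi(t)=e^{-iKt}\ket S$ then equals $\ket{R_j}$, up to a phase, at
\begin{equation*}
T_j=\frac{\pi}{2g^2|\Gamma_{0l_j}|}\le\frac{C}{g^2}.
\end{equation*}
For $\psi=\xi\oplus Y\xi$, direct substitution gives
\begin{equation*}
(i\partial_t-H)\psi=0\oplus Y(K-\omega_j)\xi .
\end{equation*}
By Duhamel's formula, $e^{-iHT_j}\ket S$ differs from $\xi(T_j)$ by at most $\|Y\|(2+T_j\|K-\omega_j\|)\le C\|Y\|$. Therefore $1-F_j\le Cg^2/\Delta$, and $g^2=c\Delta/(\eps^{-1}+\log2n)$ yields Eq.~(\ref{single}).

The limits on the number and the positions of the receivers are thus removed, and the time is linear in $N$. High accuracy is still expensive, however, because a bare spin has a weight of order $g^2/\Delta$ on distant levels.

\section{Quantum router via filter blocks}\label{sec:blocks}

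We now replace each user by a small block and prove the following statement.

{\it For every $N\ge3$, every $n\ge1$, all positions $l_j$, and every $\eps\le1/2$, there are fixed blocks such that $\Omega=\omega_j$ gives $F_j(T)\ge1-\eps$ for each $j$. The time $T$ is the same for all receivers and obeys Eq.~(\ref{main}). The sender is a nearest-neighbor chain of $k=O[\log((n+N)/\eps)]$ spins. Each receiver is a chain of $O(k^2)$ spins with real first- and second-neighbor couplings.}

The parameters of the construction are
\begin{equation}\label{param}
\tau=C_1k^2,\quad M=8\tau,\quad\Lambda=\frac{c_2\Delta}{M\log2n},\quad T=\frac\tau\Lambda .
\end{equation}
Here $M$ is the size of a receiver and $\Lambda$ is the half-width of its frequency window. The constant $c_2\le c_1$ is small, $C_1$ is a large integer, and $k$ will be fixed at the end. Near a frequency $\omega$ we use the variables
\begin{equation}
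x=\frac{\lambda-\omega}{\Lambda},\qquad\zeta=\frac{x-i}{x+i}.
\end{equation}
The upper half plane is mapped onto $|\zeta|<1$, and $x=\infty$ onto $\zeta=1$. For a signal $v(t)$ we write $\hat v(\lambda)=\int v(t)e^{i\lambda t}dt$ and $\|\hat v\|^2=\int|\hat v|^2d\lambda/2\pi$. The transforms of signals that vanish for $t<0$ form the Hardy space $\mathcal H_+$. A bar denotes complex conjugation.

\subsection{Emission from a block}\label{sec:emission}

Let $(A,b)$ be a block of $m$ spins whose self-energy $\beta$ has $m$ poles. Its reflection coefficient
\begin{equation}\label{theta}
\Theta=\frac{1-i\beta}{1+i\beta}
\end{equation}
is a Blaschke product of degree $m$ with $\Theta(\infty)=1$. That is, it is rational, has unit modulus on the real axis, and has its $m$ poles below the axis. Conversely, every such function comes from a block. Indeed, $\beta=-i(1-\Theta)/(1+\Theta)$ is real on the axis, has negative imaginary part above it, and vanishes at infinity. It therefore equals $\sum_{p=1}^mb_p^2/(\lambda-a_p)$ with real $a_p$ and $b_p$, and one can take $A={\rm diag}(a_p)$.

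As a tool for the analysis, we damp the port and set $L=A-ibb^T$. An initial vector $\xi$ emits the signal $v_\xi(t)=\sqrt2\,b^Te^{-iLt}\xi$ for $t\ge0$, with
\begin{equation}\label{emit}
\hat v_\xi=\frac{i\sqrt2\,b^T(\lambda-A)^{-1}\xi}{1+i\beta}.
\end{equation}
Since $\det(\lambda-L)=(1+i\beta)\det(\lambda-A)$, the eigenvalues of $L$ are the poles of $\Theta$, and every state decays. Moreover, $\frac{d}{dt}\|e^{-iLt}\xi\|^2=-|v_\xi|^2$. The map $\xi\mapsto\hat v_\xi$ is thus an isometry onto the functions $Q(\lambda)/\det(\lambda-L)$, where $Q$ is a polynomial of degree below $m$. By the standard description of model spaces~\cite{model}, these functions form the orthogonal complement $\mathcal H_+\ominus\Theta\mathcal H_+$. Equation~(\ref{emit}) also gives, for real $\lambda$,
\begin{equation}\label{conj}
\hat v_{\bar\xi}=-\Theta\,\overline{\hat v_\xi},\qquad\hat v_b=\frac{1-\Theta}{\sqrt2}.
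\end{equation}

We call {\it reference block} of size $m$ and frequency $\omega$ the chain with uniform field $\omega$, couplings
\begin{equation}\label{couplings}
J_p=\Lambda\sqrt{\frac{m^2-p^2}{4p^2-1}},\qquad p=1,\dots,m-1,
\end{equation}
and a bond $\sqrt{m\Lambda}$ from its first spin to the ring. Euler's continued fraction~\cite{wall},
\begin{equation*}
\tan\Big(m\arctan\frac1x\Big)=\cfrac{m}{x-\cfrac{m^2-1}{3x-\cfrac{m^2-4}{5x-\cdots}}},
\end{equation*}
shows that its self-energy is $\tan[m\arctan(1/x)]$, so that $\Theta=\zeta^m$. For complex $|x|\ge2m$, this self-energy is at most $2m/|x|$ in modulus.

The sender is the reference block of size $k$ and frequency $\Omega$, and $S$ is its last spin. As $L$ is tridiagonal, $S$ emits a constant divided by $\det(\lambda-L)\propto(x+i)^k$. Normalization fixes this signal to be
\begin{equation}\label{E}
E(x)=\frac{i\sqrt{2\pi\nu_k/\Lambda}}{(x+i)^k},\qquad
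\frac1{\nu_k}=\int\frac{dx}{(1+x^2)^k},
\end{equation}
with $\nu_k\le C\sqrt k$. Its weight outside $|x|\le1/2$ is exponentially small in $k$.

\subsection{Pulse delivered by the ring}\label{sec:pulse}

Fix $j$, write $l=l_j$, and set $\Omega=\omega=\omega_j$. Remove block $j$ and put the absorbing term $-i\ket l\bra l$ in its place. Call the resulting matrix $L'$, and let
\begin{equation}
\phi(t)=e^{-iL't}\ket S,\qquad u(t)=\sqrt2\,\phi_l(t),
\end{equation}
with $u=0$ for $t<0$. Since $\frac{d}{dt}\|\phi\|^2=-|u|^2$, we have $\|\hat u\|\le1$.

The absorber turns $\Gamma_{l0}$ into $\Gamma_{0l}/(1+i\Gamma_{ll})$, and $\Gamma_{00}$ into $\gamma=\Gamma_{00}-i\Gamma_{0l}^2/(1+i\Gamma_{ll})$. Attaching the sender, whose self-energy is $\beta_S=-i(1-\zeta^k)/(1+\zeta^k)$, we find
\begin{equation}\label{u}
\hat u=\frac{\Gamma_{0l}}{1+i\Gamma_{ll}}\,\frac{1+i\beta_S}{1-\beta_S\gamma}\,E=\frac{a\,E}{1+r\zeta^k}.
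\end{equation}
Here $a=2\Gamma_{0l}/Z_+$ and $r=Z_-/Z_+$, with
\begin{equation*}
Z_\pm=(1+i\Gamma_{ll})(1\pm i\Gamma_{00})\pm\Gamma_{0l}^2 .
\end{equation*}
For real $\lambda$ one has $|Z_+|^2-|Z_-|^2=4\Gamma_{0l}^2$, that is, $|a|^2+|r|^2=1$. The ring thus acts as a partial mirror, and the denominator in Eq.~(\ref{u}) produces a train of echoes.

For the purpose of the design, suppose that every other receiver $i$ is a reference block of size $M$ and frequency $\omega_i$. We denote by $U(x)$ the function~(\ref{u}) in this case, and put $\tilde U(x)=\overline{U(\bar x)}$. Equation~(\ref{wcond}) holds with $w=M\Lambda$, so Eq.~(\ref{Gamma}) applies. On the complex disk $|x|\le2$, the entries of $\Gamma$ differ from their real values at $x=0$ by $O(\Lambda/\Delta)=O(c_2)$. For small $c_2$, therefore, $a$ and $r$ are analytic on this disk and
\begin{equation}\label{ar}
c\le|a|\le C,\qquad|r|\le1-c .
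\end{equation}

Two properties of $U$ will be needed. The first is that it carries almost all of the excitation. On the real axis,
\begin{equation*}
|U|^2=|E|^2\Big(1-2\,{\rm Re}\,\frac{r\zeta^k}{1+r\zeta^k}\Big),
\end{equation*}
and $|E|^2\zeta^k=2\pi\nu_k\Lambda^{-1}(x+i)^{-2k}$. We integrate over $[-1,1]$ and, in the second term, move the path to the upper unit semicircle. There $|\zeta|\le1$ and $|x+i|^2\ge2$, so this term contributes $O(\nu_k2^{-k})$. Using also $|U|\le C|E|$, we obtain
\begin{align}
\int_{|x|\le1}|U|^2\frac{d\lambda}{2\pi}&=1-O(e^{-ck}),\nonumber\\
\int_{\frac12\le|x|\le1}|U|^2\frac{d\lambda}{2\pi}&=O(e^{-ck}).\label{weight}
\end{align}

The second property is analyticity. For $|{\rm Re}\,x|\le1$ and ${\rm Im}\,x=y\in[0,\frac12]$, the definition of $\zeta$ gives
\begin{equation}\label{zeta}
e^{-3y}\le|\zeta|\le e^{-y/2},
\end{equation}
and $|\zeta|$ is inverted under $x\to\bar x$. Let $\eta=c_3/k$, with $c_3$ so small that $|r\zeta^k|$ stays bounded away from $1$ on the rectangle $|{\rm Re}\,x|\le1$, $|{\rm Im}\,x|\le\eta$. On this rectangle $\tilde U$ and $\tilde U/U$ are analytic, with
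\begin{equation}\label{strip}
|\tilde U|\le Ck^{1/4}\Lambda^{-1/2},\qquad|\tilde U/U|\le C .
\end{equation}

To exploit this we introduce a cutoff, equal to $\kappa(x)=(1-x^{2k})^k$ on $[-1,1]$ and to zero on the rest of the real axis. It satisfies $1-\kappa\le k4^{-k}$ for $|x|\le1/2$, so Eq.~(\ref{weight}) gives $\|\kappa U\|=1-O(e^{-ck})$. Suppose that $h$ is analytic on the upper or the lower half of the rectangle, with $|h|\le h_0e^{-D|{\rm Im}\,x|}$ there. Then
\begin{equation}\label{contour}
\Big|\int_{-1}^1\kappa h\,dx\Big|\le4h_0\Big(\frac{\tau}{2D}\Big)^k .
\end{equation}
Indeed, move the path to the other three sides of that half. At a distance $y$ from the real axis, $|1-x^{2k}|\le4ky$ on the vertical sides, and $|1-x^{2k}|\le3=3ky/c_3$ on the horizontal one. With $C_2=\max(4,3/c_3)$, the integrand is at most $h_0(C_2ky)^ke^{-Dy}\le h_0(C_2k^2/D)^k$. Fixing $C_1\ge2C_2$ gives Eq.~(\ref{contour}).

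\subsection{Design of the receivers}\label{sec:design}

The spin $R_j$ should emit the time reverse of the incoming pulse, namely
\begin{equation}
f=\kappa\,e^{i\tau x}\,\tilde U .
\end{equation}
In the time domain this is
\begin{equation*}
\check f(t)=\frac{\Lambda e^{-i\omega t}}{2\pi}\int_{-1}^1\kappa\,\tilde U\,e^{i(\tau-\Lambda t)x}dx .
\end{equation*}
For $t\le0$, Eqs.~(\ref{strip}) and (\ref{contour}) apply with $D=\tau+\Lambda|t|$. They give
\begin{equation}\label{causal}
{\rm dist}(f,\mathcal H_+)=O(e^{-ck}),\quad\check f(0)=O(\sqrt\Lambda\,e^{-ck}).
\end{equation}

A physical spin corresponds to a real vector. By Eq.~(\ref{conj}), we therefore need a block with $\Theta\bar f\simeq-f$. This means that, where $f$ is appreciable, $\Theta$ should be close to
\begin{equation}
\Phi=-\kappa\,e^{2i\tau x}\,\tilde U/U .
\end{equation}
We regard $\Phi$ as a continuous function on the circle $|\zeta|=1$, with $|\Phi|=\kappa\le1$. Its Fourier coefficients are
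\begin{equation*}
\Phi_\mu=\int_{-1}^1\frac{\Phi\,\zeta^{-\mu}}{\pi(1+x^2)}\,dx .
\end{equation*}
For $\mu<0$, Eqs.~(\ref{zeta})--(\ref{contour}) apply above the axis with $D=2\tau+|\mu|/2$. For $\mu\ge M$, they apply below the axis with $D=\mu/2-2\tau\ge\mu/4$. The sum of $|\Phi_\mu|$ over both ranges is thus at most $\delta=C\tau4^{-k}$.

The polynomial $P_0=\sum_{0\le\mu<M}\Phi_\mu\zeta^\mu$ is then uniformly within $\delta$ of $\Phi$. In particular, $|P_0(1)|\le\delta$. Hence $P=[P_0-P_0(1)]/(1+3\delta)$ satisfies, on the circle,
\begin{equation}\label{P}
|P|<1,\qquad|P-\Phi|\le5\delta,\qquad P(1)=0 .
\end{equation}

We complete $P$ to a lossless filter by the classical formula used in Carath\'eodory's approximation theorem~\cite{blaschke},
\begin{equation}\label{Thetaj}
\Theta_j=\frac{P+\zeta^M}{1+P^*},\qquad P^*(\zeta)=\zeta^M\,\overline{P(1/\bar\zeta)} .
\end{equation}
The polynomial $P^*$ has modulus below $1$ on the closed disk and vanishes at $\zeta=0$ and $\zeta=1$. On the circle, the numerator equals $\zeta^M\overline{(1+P^*)}$. So $\Theta_j$ is a Blaschke product of degree $M$ that equals $1$ at $x=\infty$. By Sec.~\ref{sec:emission}, it defines a block $(A_j,b_j)$ of $M$ spins. It remains to check how this block behaves outside and inside its window, and to identify $R_j$.

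{\it Outside the window.} For real $|x|\ge1$ we have $\Phi=0$, and thus
\begin{equation*}
|\Theta_j-\zeta^M|\le\frac{2|P|}{1-|P|}=O(e^{-ck}).
\end{equation*}
For $|x|\ge2M$ the phase of $\zeta^M$ is at most $1$ in modulus, so $\Theta_j$ stays away from $-1$. There,
\begin{equation}\label{mimic}
\beta_j=\tan[M\arctan(1/x)]+O(e^{-ck}).
\end{equation}
Seen from the other windows, the tailored block is almost identical to a reference block. In addition, its levels lie within $2M\Lambda$ of $\omega_j$. Evaluating $\beta_j=\sum_pb_p^2/(\lambda-a_p)$ at $x=4M$ then gives, for large $k$,
\begin{equation}\label{bnorm}
M\Lambda/3\le\|b_j\|^2\le2M\Lambda\le1 .
\end{equation}

{\it Inside the window.} On the circle, Eq.~(\ref{Thetaj}) implies
\begin{equation*}
|\Theta_j-P|^2=(1-|P|^2)\,{\rm Re}\,\frac{1-P^*}{1+P^*}.
\end{equation*}
The last factor is positive. Its mean over the circle, taken with the measure $dx/[\pi(1+x^2)]$, is its value at $\zeta=0$, which is $1$. For $|x|\le1/2$ we also have $1-|P|^2=O(e^{-ck})$. It follows that
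\begin{equation*}
\int_{-1/2}^{1/2}|\Theta_j-\Phi/\kappa|^2dx=O(e^{-ck}).
\end{equation*}
Now $|\Theta_j\bar f+f|=\kappa|U|\,|\Theta_j-\Phi/\kappa|$. We use $|U|^2\le C\sqrt k/\Lambda$ for $|x|\le1/2$ and Eq.~(\ref{weight}) elsewhere, and obtain
\begin{equation}\label{real}
\|\Theta_j\bar f+f\|=O(e^{-ck}).
\end{equation}

{\it The receiving spin.} The component of $f$ in $\Theta_j\mathcal H_+$ has the same norm as the component of $\bar\Theta_jf$ in $\mathcal H_+$. By Eq.~(\ref{real}), $\bar\Theta_jf$ is close to $-\bar f$, which is almost orthogonal to $\mathcal H_+$ by Eq.~(\ref{causal}). Therefore $f$ is within $O(e^{-ck})$ of its projection $\hat v_\xi$ on $\mathcal H_+\ominus\Theta_j\mathcal H_+$. Equations~(\ref{conj}) and (\ref{real}) show that $\hat v_{\bar\xi}$ is also within $O(e^{-ck})$ of $f$. The same then holds for the emission of the real vector ${\rm Re}\,\xi$.

This vector is almost orthogonal to the port. Indeed, by Eq.~(\ref{conj}),
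\begin{align*}
\sqrt2\,b_j^T\xi&=\int(1-\bar\Theta_j)f\,\frac{d\lambda}{2\pi}\\
&=2\,{\rm Re}\,\check f(0)-\int(\bar\Theta_jf+\bar f)\frac{d\lambda}{2\pi}.
\end{align*}
Both terms are $O(\sqrt\Lambda\,e^{-ck})$, by Eqs.~(\ref{causal}) and (\ref{real}) and because $f$ is supported on an interval of length $2\Lambda$. In view of Eq.~(\ref{bnorm}), removing from ${\rm Re}\,\xi$ its component along $b_j$ changes it by $O(e^{-ck})$. So does normalizing it, since $\|f\|=1-O(e^{-ck})$. The result is a real unit vector $R_j\perp b_j$, whose emission $v$ obeys
\begin{equation}\label{vf}
\|\hat v-f\|=O(e^{-ck}).
\end{equation}

We now choose a real orthonormal basis that starts with $b_j/\|b_j\|$ and $R_j$. Householder reflections that fix these two vectors bring $A_j$ to pentadiagonal form. The entries of this matrix are the fields and couplings of the physical block. Its first spin is the port, and its second spin is the receiver.

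\subsection{Transition probability}

Let all $n$ tailored blocks be installed, and set $\Omega=\omega_j$. For $\lambda$ in the window $|x|\le1$ of receiver $j$, we have $|\lambda-\omega_i|\ge\Delta\ge2M\Lambda$ for all $i\ne j$. By Eq.~(\ref{mimic}), the actual $\Gamma$ differs there from the one used in the design by $O(ne^{-ck})$. We take $k$ large enough for this to be small. Equations~(\ref{u}) and (\ref{ar}) then give $|\hat u-U|\le Cne^{-ck}|E|$ on the window. Since $\|\hat u\|\le1$, Eq.~(\ref{weight}) bounds the weight of $\hat u$ outside the window as well, and
\begin{equation*}
\|\hat u-\kappa U\|=O(ne^{-ck}).
\end{equation*}
The transform of $\bar v(T-t)$ is $e^{i\lambda T}\overline{\hat v}$, and $e^{i\lambda T}\bar f=e^{i\omega_jT}\kappa U$. With $\sigma=e^{-i\omega_jT}$, Eq.~(\ref{vf}) therefore gives
\begin{equation}\label{match}
d^2\equiv\int_{-\infty}^\infty|u(t)-\sigma\bar v(T-t)|^2dt=O(n^2e^{-ck}).
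\end{equation}

The fictitious absorbers can now be eliminated. For $0\le t\le T$ consider the trial state $\psi=\phi\oplus\chi$, whose part in block $j$ is
\begin{equation*}
\chi(t)=-i\sigma\,e^{i(A_j+ib_jb_j^T)(T-t)}R_j .
\end{equation*}
It obeys $i\dot\chi=A_j\chi+ib_jb_j^T\chi$, while $i\dot\phi=L'\phi$. With the true Hermitian Hamiltonian $H$, we thus have
\begin{align*}
(i\partial_t-H)\psi&=\rho(t)\,\big(-\ket{l_j}\oplus ib_j\big),\\
\rho(t)=b_j^T\chi+i\phi_{l_j}&=\frac{i}{\sqrt2}\,[u(t)-\sigma\bar v(T-t)].
\end{align*}
By the Cauchy--Schwarz inequality and $\|b_j\|\le1$, the norm of this residual integrates to at most $d\sqrt T$. The initial error is $\|\chi(0)\|$. Its square equals $\int_T^\infty|v|^2dt$, which is at most $d^2$ because $u$ vanishes at negative times. Finally, $\chi(T)=-i\sigma R_j$. Duhamel's formula then yields
\begin{equation}
\big|\bra{R_j}e^{-iHT}\ket S+i\sigma\big|\le d\,(1+\sqrt T).
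\end{equation}

From Eq.~(\ref{param}), $T=O[k^4(n+N)\log2n]$. Combining this with Eq.~(\ref{match}), we get
\begin{equation}
1-F_j(T)\le C(n+N)^2e^{-ck}
\end{equation}
for every $j$. The choice $k=\lceil C_3\log[(n+N)/\eps]\rceil$, with $C_3$ large, meets all the requirements on $k$ made above and gives $1-F_j(T)\le\eps$. This proves the statement and Eq.~(\ref{main}).

The construction does not rely on exponentially precise tuning. A perturbation $\delta H$ changes the final state by at most $T\|\delta H\|$, so the error stays below $4\eps$ whenever $\|\delta H\|\le\sqrt\eps/T$.

\section{Minimal routing time}\label{sec:lower}

We now give the sender much more freedom. Its block may have any size and any time-dependent Hamiltonian that conserves the number of excitations. We assume only that it is joined to a site $0$ of the remaining network by one bond of strength at most $W$, and that the remaining network has a static single-excitation Hamiltonian $H_{\rm net}$ with $\|H_{\rm net}\|\le W$. Both routers above satisfy this with $W=3$.

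Suppose that each of $n$ receivers can be reached with probability at least $1/2$, at some time $T_j\le T$. Let $\ell$ be the largest graph distance from site $0$ to a receiver. Then
\begin{equation}\label{lower}
T\ge\frac{\max\{n/4,\ell\}-3}{2eW}.
\end{equation}
The argument is a dimension count, in the spirit of the time-bandwidth theorem~\cite{landau} and of information-theoretic bounds on quantum control~\cite{lloyd}.

Whatever the sender does, the part of the state that lies in the network is
\begin{equation*}
-i\int_0^{T_j}e^{-iH_{\rm net}(T_j-t)}\ket0\,s(t)\,dt,\qquad|s(t)|\le W .
\end{equation*}
Let $m=\lfloor2eWT\rfloor+3$, and let $\Pi$ project on the span of the vectors $H_{\rm net}^p\ket0$ with $0\le p<m$. Expanding the exponential shows that the component outside this span has norm at most
\begin{equation*}
\sum_{p>m}\frac{(WT)^p}{p!}\le\sum_{p>m}2^{-p}\le\frac18 .
\end{equation*}
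Hence $\|\Pi R_j\|\ge1/\sqrt2-1/8>1/2$ for every $j$. The $R_j$ are orthonormal, so $n/4\le\sum_j\|\Pi R_j\|^2\le m$. Also, $\Pi R_j$ vanishes if $R_j$ is at distance $m$ or more from site $0$, so $\ell<m$. These two inequalities give Eq.~(\ref{lower}).

If some receiver sits on the far half of the ring, then $\ell\ge N/4$ and the time must grow at least in proportion to $n+N$. The router of Sec.~\ref{sec:blocks} matches this up to a polylogarithmic factor, for all errors down to any fixed inverse power of $n+N$. In this range, time-dependent control at the sender can gain at most that factor.

\section{Conclusions}\label{sec:concl}

We have studied routing through a uniform $XX$ ring when the receivers are passive and the only control is one static field at the sender. With single-spin users, frequencies chosen away from the levels of the ring allow any number of receivers at any positions, and make the time linear in the length of the ring. With filter blocks, the dependence of the time on the error changes from a power of $1/\eps$ to a power of its logarithm. All receivers are then reached at the same time, and this time is optimal up to logarithms.

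The second scheme has a cost in hardware. Each receiver has $O[\log^2((n+N)/\eps)]$ spins, with couplings that may have either sign and that depend on the layout of the router. They are given by explicit formulas and are set only once. Our constants are large and have not been optimized, so the results concern scaling, and we claim no advantage for small devices.

The ring enters the proofs only through Eq.~(\ref{Gbounds}) and the spacing of the frequencies, so the construction applies to any bus with the same properties. It remains open how many of the logarithms in Eq.~(\ref{main}) are needed, and whether a field acting on a single spin can achieve a similar accuracy. It would also be of interest to extend the scheme to several senders working at the same time, where the interaction between excitations has to be controlled.

\end{document}
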